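\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\law}{\overset{\mathcal{L}}{\longrightarrow}}

\begin{document}

\title{Drift estimation for fractional Ornstein--Uhlenbeck processes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Hu and Nualart on the least squares estimator of the drift of a fractional Ornstein--Uhlenbeck process: strong consistency for $\frac12\le H<1$, and asymptotic normality, with explicit variance, for $\frac12\le H<\frac34$. A telescoping sum and an eigenfunction expansion reduce the error to a weighted sum of independent chi-square variables. A two-line Fourier inequality bounds the weights by $CT^{2H-1}$, and both limit theorems follow from this bound. The second moment estimator is covered by the same argument.
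\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion with Hurst parameter $H\in[\frac12,1)$, and let $\theta,\sigma>0$. The fractional Ornstein--Uhlenbeck process started at zero is the continuous solution of
\begin{equation}\label{sde}
X_t=-\theta\int_0^tX_s\,ds+\sigma B_t,\qquad t\ge0 .
\end{equation}
The statistical problem is to recover $\theta$ from one trajectory on a long interval $[0,T]$. The maximum likelihood approach is developed in \cite{KL}. Hu and Nualart \cite{HN} studied instead the least squares estimator
\begin{equation}\label{lse}
\widehat\theta_T=\theta-\sigma\,\frac{\int_0^TX_t\,dB_t}{\int_0^TX_t^2\,dt},
\end{equation}
in which the stochastic integral is a divergence (an It\^o integral if $H=\frac12$). They proved that it is strongly consistent, and asymptotically normal if $H<\frac34$. They obtained analogous results for the second moment estimator $\widetilde\theta_T$ recalled in \eqref{sme}.

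Their proof of consistency rests on the ergodic theorem and on a theorem of Pickands about Gaussian maxima. Their proof of normality rests on a version of the fourth moment theorem \cite{NO} and on the analysis of singular fourfold integrals. The fourth moment theorem is also the main tool in the extensions to all $H$ in \cite{HNZ} and to other noises in \cite{CZ}. For $\widetilde\theta_T$ there is a shorter route through the stationary solution $Y$, taken in \cite{SV} and recently in \cite{Do}. It combines the ergodic theorem with fourth moment bounds and estimates on the covariance of $Y$. Alternatively, one can quote the central limit theorem for $\int_0^TY_t^2dt$ under a square integrable spectral density (\cite[Lemma 9]{GS}; see also \cite[Lemma 3.1]{BGT}). To reach $\widehat\theta_T$ along these lines one needs, in addition, the conversion formula between divergence and pathwise integrals and an almost sure bound on $X_T$.

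In this paper we prove Theorems 3.2, 3.4 and 4.1 of \cite{HN} without assuming any of these results. The argument is built on one inequality, Lemma \ref{key}, which is used three times. It lets us pass to the limit in a telescoping sum for the stochastic integral. It gives consistency, because $T^{2H-1}=o(T)$. It gives normality, because $T^{2H-1}=o(\sqrt T)$ when $H<\frac34$. We need no multiple Wiener integrals, no ergodicity and no decay estimate for the covariance. The case $H=\frac12$ requires no separate treatment, and the variance is a single beta integral.

Several ingredients have a history. The process $Y$ and its spectral density are in \cite{CKM}. Treating Gaussian quadratic forms through the eigenvalues of Toeplitz operators goes back to Grenander and Szeg\H{o} \cite{GSz}; see also Ibragimov \cite{I}. Fourier methods were applied to $\widehat\theta_T$ in \cite{HNZ}. Lemma \ref{ident} is a centered form of \cite[Lemma 3.1]{HN}, and related centered identities appear in \cite[Section 5.1]{SV} and \cite[Section 3]{CZ}. What we contribute is the reduction of the entire proof to a telescoping sum and Lemma \ref{key}.

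\section{Preliminaries}

We take $B$ indexed by $\R$, with continuous paths and covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})$. The letter $C$ stands for constants that depend only on $H$, $\theta$ and $\sigma$, and $\F\varphi(x)=\int_\R e^{itx}\varphi(t)\,dt$. For a step function $\varphi$ we write $B(\varphi)=\int\varphi\,dB$. Given $T>0$, let $\HH$ be the completion of the step functions on $[0,T]$ in the norm $\|B(\varphi)\|_{L^2(\Omega)}$. The divergence $\delta(u)=\int_0^Tu_t\,dB_t$ is the adjoint of the Malliavin derivative with respect to $(B_t,\,0\le t\le T)$. We use three standard facts about $B$.

\begin{itemize}
\item[(a)] $\E\sup_{0\le t\le1}B_t^2<\infty$, by Kolmogorov's continuity criterion \cite[Theorem I.2.1]{RY}.
\item[(b)] For step functions $\varphi,\psi$ on $\R$ (see \cite{PT}),
\[
\E[B(\varphi)B(\psi)]=c_H\int_\R\F\varphi(x)\,\overline{\F\psi(x)}\,|x|^{1-2H}dx,
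\qquad c_H=\frac{\Gamma(2H+1)\sin\pi H}{2\pi}.
\]
\item[(c)] Being an adjoint, $\delta$ is a closed operator from $L^2(\Omega;\HH)$ to $L^2(\Omega)$. For $g,h\in\HH$ one has $\delta(B(g)h)=B(g)B(h)-\E[B(g)B(h)]$; see \cite[Section 1.3]{N}.
\end{itemize}

Here is the inequality on which the proof depends.

\begin{lemma}\label{key}
For every $T>0$ and $\varphi\in L^2([0,T])$,
\[
\int_\R|\F\varphi(x)|^2|x|^{1-2H}dx\le\Big(\frac1{1-H}+2\pi\Big)T^{2H-1}\|\varphi\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
For $|x|\le1/T$ use $|\F\varphi(x)|^2\le T\|\varphi\|_{L^2}^2$. For $|x|>1/T$ use $|x|^{1-2H}\le T^{2H-1}$ and Plancherel's identity.
\end{proof}

In particular, by (b), $L^2([0,T])$ embeds continuously in $\HH$.

Next we recall the stationary solution
\begin{equation}\label{Y}
Y_t=\sigma\theta\int_0^\infty e^{-\theta u}(B_t-B_{t-u})\,du
=\sigma B_t-\sigma\theta\int_{-\infty}^te^{-\theta(t-s)}B_s\,ds .
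\end{equation}
The variable $\int_{-\infty}^1e^{\theta s}|B_s|\,ds$ is square integrable by Minkowski's inequality. Hence $Y$ is a continuous centered Gaussian process, and $\E\sup_{0\le t\le1}Y_t^2<\infty$ by (a). It is stationary because $B$ has stationary increments. Solving \eqref{sde} by variation of constants gives
\begin{equation}\label{XY}
X_t=\sigma B_t-\sigma\theta\int_0^te^{-\theta(t-s)}B_s\,ds=Y_t-e^{-\theta t}Y_0 .
\end{equation}
Since $\theta\int_0^\infty e^{-\theta u}\F\mathbf 1_{(t-u,t]}(x)\,du=e^{itx}/(\theta+ix)$, fact (b) and Fubini's theorem yield
\begin{equation}\label{spec}
r(t-s):=\E[Y_tY_s]=\int_\R e^{i(t-s)x}f(x)\,dx,
\qquad f(x)=\sigma^2c_H\frac{|x|^{1-2H}}{\theta^2+x^2}.
\end{equation}
Fubini's theorem applies because, for indicators of intervals of lengths $u$ and $v$, the Cauchy--Schwarz inequality bounds the right side of (b), taken with absolute values, by $u^Hv^H$. We set $m=r(0)>0$.

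\section{Large-time behavior of the least squares estimator}

Define
\[
Q_T=\int_0^TX_t^2\,dt,\qquad S_T=\int_0^TY_t^2\,dt,\qquad G_T=\tfrac12X_T^2+\theta Q_T .
\]
Note that $Q_T>0$ almost surely, since $Q_T=0$ would force $B_T=0$. We begin by removing the stochastic integral from \eqref{lse}.

\begin{lemma}\label{ident}
The process $X$ on $[0,T]$ belongs to the domain of $\delta$, and
\[
\sigma\int_0^TX_t\,dB_t=G_T-\E G_T .
\]
\end{lemma}

\begin{proof}
Let $t_i=iT/n$, and let $X^n$ be equal to $\frac12(X_{t_i}+X_{t_{i+1}})$ on $(t_i,t_{i+1}]$. By \eqref{XY}, each $X_{t_i}$ has the form $B(g)$ with $g\in\HH$. So (c) gives $\sigma\delta(X^n)=G^n-\E G^n$, where
\[
G^n=\sum_{i=0}^{n-1}\frac{X_{t_i}+X_{t_{i+1}}}2\,\sigma(B_{t_{i+1}}-B_{t_i})
=\tfrac12X_T^2+\theta\int_0^TX^n_tX_t\,dt .
\]
For the last equality, substitute $\sigma(B_{t_{i+1}}-B_{t_i})=X_{t_{i+1}}-X_{t_i}+\theta\int_{t_i}^{t_{i+1}}X_t\,dt$ and telescope.

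As $X$ is Gaussian and continuous in mean square, $\sup_{0<t\le T}\E|X^n_t-X_t|^4\to0$. Therefore $G^n\to G_T$ in $L^2(\Omega)$ and, by Lemma \ref{key}, $X^n\to X$ in $L^2(\Omega;\HH)$. Since $\delta$ is closed, the lemma follows.
\end{proof}

Replacing $X$ by $Y$ costs very little. By \eqref{XY} we have $\E|X_t^2-Y_t^2|\le3me^{-\theta t}$, so the variable $\eta=\int_0^\infty|X_t^2-Y_t^2|\,dt$ satisfies $\E\eta\le3m/\theta$. With $R_T=G_T-\theta S_T$ we obtain
\begin{equation}\label{rem}
|Q_T-S_T|\le\eta,\qquad |R_T|\le Y_T^2+Y_0^2+\theta\eta,\qquad \E|R_T|\le5m .
\end{equation}
Since $\E S_T=mT$, Lemma \ref{ident} now gives
\begin{equation}\label{err}
\widehat\theta_T-\theta=-\frac{\theta(S_T-mT)+R_T-\E R_T}{Q_T}.
\end{equation}

The first theorem concerns almost sure convergence.

\begin{theorem}\label{cons}
Let $\frac12\le H<1$. With probability one, $\widehat\theta_T\to\theta$ as $T\to\infty$.
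\end{theorem}

Both this theorem and the next are consequences of the following description of $S_T$.

\begin{lemma}\label{diag}
For each $T>0$ there are independent $N(0,1)$ variables $\xi_j$ and numbers $\lambda_j>0$, all depending on $T$, such that $S_T=\sum_{j\ge1}\lambda_j\xi_j^2$ and
\[
\sum_j\lambda_j=mT,\qquad
\sum_j\lambda_j^2=\int_{-T}^T(T-|t|)\,r(t)^2\,dt,\qquad
\sup_j\lambda_j\le CT^{2H-1}.
\]
\end{lemma}

\begin{proof}
The operator $K$ on $L^2([0,T])$ with kernel $r(t-s)$ is symmetric and Hilbert--Schmidt. It therefore has an orthonormal basis of real eigenfunctions $e_j$, and its eigenvalues satisfy $\sum_j\lambda_j^2=\int_0^T\!\int_0^Tr(t-s)^2\,ds\,dt$. This is the second identity. By \eqref{spec},
\[
\lambda_j=\langle Ke_j,e_j\rangle=\int_\R|\F e_j(x)|^2f(x)\,dx>0 .
\]
Since $f(x)\le C|x|^{1-2H}$, Lemma \ref{key} gives $\lambda_j\le CT^{2H-1}$.

The variables $\xi_j=\lambda_j^{-1/2}\int_0^TY_te_j(t)\,dt$ are jointly Gaussian, centered and orthonormal, hence independent. Parseval's identity reads $S_T=\sum_j\lambda_j\xi_j^2$. Taking expectations gives $\sum_j\lambda_j=mT$.
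\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
By Lemma \ref{diag},
\[
\E\Big(\frac{S_T}T-m\Big)^2=\frac2{T^2}\sum_j\lambda_j^2\le\frac{2m}T\,\sup_j\lambda_j\le CT^{2H-2}.
\]
This bound is summable along $T_n=n^k$ if $k(2-2H)>1$, so $S_{T_n}/T_n\to m$ almost surely. Since $S_T$ increases with $T$ and $T_{n+1}/T_n\to1$, the limit holds as $T\to\infty$ through all real values. In view of \eqref{rem},
\begin{equation}\label{lln}
S_T/T\to m\quad\text{and}\quad Q_T/T\to m\qquad\text{almost surely.}
\end{equation}
The variables $M_n=\sup_{n\le t\le n+1}Y_t^2$ are identically distributed and integrable. Thus $\sum_nP(M_n>\varepsilon n)<\infty$ for every $\varepsilon>0$, and $Y_T^2/T\to0$ almost surely by the Borel--Cantelli lemma. By \eqref{rem}, $(R_T-\E R_T)/T\to0$ almost surely. It remains to divide the numerator and the denominator of \eqref{err} by $T$.
\end{proof}

The second theorem identifies the fluctuations around this limit.

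\begin{theorem}\label{clt}
Let $\frac12\le H<\frac34$. As $T\to\infty$,
\[
\sqrt T\,(\widehat\theta_T-\theta)\law N(0,\theta\sigma_H^2),
\]
where
\begin{equation}\label{sigma}
\sigma_H^2=(4H-1)\Big(1+\frac{\Gamma(3-4H)\Gamma(4H-1)}{\Gamma(2-2H)\Gamma(2H)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $F_T=(S_T-mT)/\sqrt T$. By Lemma \ref{diag}, $F_T=\sum_ja_j(\xi_j^2-1)$ with $a_j=\lambda_j/\sqrt T$.

\smallskip\noindent
\emph{Step 1: The limit law of $F_T$.} Because $H<\frac34$, we have $f\in L^2(\R)$. Lemma \ref{diag}, monotone convergence and Plancherel's identity give
\begin{equation}\label{weights}
\sup_ja_j\le CT^{2H-\frac32}\to0,\qquad
\sum_ja_j^2\to\int_\R r(t)^2dt=2\pi\int_\R f(x)^2dx=:\frac v2 .
\end{equation}
For real $y$ we have $\E e^{iy(\xi_j^2-1)}=e^{\ell(y)}$, where $\ell(y)=-iy-\frac12\log(1-2iy)$. Here $\ell(0)=\ell'(0)=0$, $\ell''(0)=-2$ and $|\ell'''|\le8$, so $|\ell(y)+y^2|\le\frac43|y|^3$. By independence, $\E e^{iuF_T}=\exp\sum_j\ell(ua_j)$, and
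\[
\Big|\sum_j\ell(ua_j)+u^2\sum_ja_j^2\Big|\le\frac43|u|^3\,\sup_ja_j\,\sum_ja_j^2\to0
\]
by \eqref{weights}. Hence $\E e^{iuF_T}\to e^{-vu^2/2}$ for all $u\in\R$, that is,
\begin{equation}\label{cltS}
F_T\law N(0,v).
\end{equation}

\noindent
\emph{Step 2: Return to the estimator.} By \eqref{err},
\[
\sqrt T\,(\widehat\theta_T-\theta)=-\frac{\theta F_T+(R_T-\E R_T)/\sqrt T}{Q_T/T}.
\]
The second term of the numerator tends to zero in $L^1$ by \eqref{rem}, and the denominator tends to $m$ by \eqref{lln}. By Slutsky's lemma the limit law is $N(0,\theta^2v/m^2)$. Lemma \ref{const} in the Appendix shows that $\theta^2v/m^2=\theta\sigma_H^2$.
\end{proof}

\section{The second moment estimator}

The other estimator of \cite{HN} is
\begin{equation}\label{sme}
\widetilde\theta_T=\Big(\frac{Q_T}{\sigma^2H\Gamma(2H)\,T}\Big)^{-\frac1{2H}}.
\end{equation}
Its behavior can be read off from Section 3.

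\begin{theorem}
For $\frac12\le H<1$, $\widetilde\theta_T\to\theta$ almost surely as $T\to\infty$. For $\frac12\le H<\frac34$,
\[
\sqrt T\,(\widetilde\theta_T-\theta)\law N\Big(0,\frac{\theta\sigma_H^2}{(2H)^2}\Big).
\]
\end{theorem}

\begin{proof}
The value of $m$ in Lemma \ref{const} shows that $\widetilde\theta_T=\theta\,(Q_T/(mT))^{-1/(2H)}$, so the first claim follows from \eqref{lln}. If $H<\frac34$, then \eqref{rem} and \eqref{cltS} give
\[
\sqrt T\Big(\frac{Q_T}{mT}-1\Big)\law N(0,v/m^2)=N(0,\sigma_H^2/\theta).
\]
Apply the delta method to $y\mapsto\theta y^{-1/(2H)}$, whose derivative at $1$ is $-\theta/(2H)$.
\end{proof}

\section{Appendix}

It remains to evaluate the constants $m=\int_\R f$ and $v=4\pi\int_\R f^2$.

\begin{lemma}\label{const}
We have $m=\sigma^2\theta^{-2H}H\Gamma(2H)$. If $\frac12\le H<\frac34$, then $\theta v/m^2=\sigma_H^2$.
\end{lemma}

\begin{proof}
For $0<a<b$, the substitution $x^2=\theta^2y$ gives the beta integral
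\[
\int_\R\frac{|x|^{2a-1}}{(\theta^2+x^2)^b}\,dx=\theta^{2a-2b}\,\frac{\Gamma(a)\Gamma(b-a)}{\Gamma(b)} .
\]
Put $z=2H-1$. Taking $(a,b)=(1-H,1)$ and then $(a,b)=(\frac12-z,2)$, and using the reflection formula, we find
\[
m=\sigma^2c_H\theta^{-2H}\frac{\pi}{\sin\pi H},\qquad
v=4\pi\sigma^4c_H^2\theta^{-1-4H}\,\frac{\pi(z+\frac12)}{\cos\pi z}.
\]
Inserting the value of $c_H$ proves the first claim. Since $2\sin^2\pi H=1+\cos\pi z$,
\[
\frac{\theta v}{m^2}=(4H-1)\Big(1+\frac1{\cos\pi z}\Big).
\]
Finally, the identity $\Gamma(1+w)\Gamma(1-w)=\pi w/\sin\pi w$, read as $1$ at $w=0$, gives
\[
\frac{\Gamma(3-4H)\Gamma(4H-1)}{\Gamma(2-2H)\Gamma(2H)}
=\frac{\Gamma(1-2z)\Gamma(1+2z)}{\Gamma(1-z)\Gamma(1+z)}=\frac1{\cos\pi z}.
\]
So $\theta v/m^2$ agrees with \eqref{sigma}.
\end{proof}

\end{document}
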